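\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\E{\mathcal E}
\renewcommand\O{\mathcal O}
\renewcommand\H{\mathcal H}
\newcommand\T{\mathcal T}
\newcommand\pa{\partial}
\newcommand\ep{\varepsilon}
\newcommand\la{\lambda}
\newcommand\ph{\varphi}
\newcommand\om{\omega}
\newcommand\id{\operatorname{id}}
\newcommand\GL{\operatorname{GL}}
\newcommand\supp{\operatorname{supp}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Isochore versal deformations in the smooth category}
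\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deformation of a hypersurface singularity is isochore versal if every other deformation is induced from it by volume preserving changes of coordinates.
We show that every $C^\infty$ hypersurface germ of finite Milnor number $\mu$, in any dimension $n\geq2$, has a $C^\infty$ isochore versal deformation with $\mu$ parameters, and that versality can be tested infinitesimally.
For plane curves this settles the smooth case of a problem of Colin de Verdi\`ere, whose holomorphic case was solved by Garay.
The same holds for compact singular hypersurfaces, with finitely many parameters.
\end{abstract}

\section{Introduction}

This paper is about deformations of singular hypersurfaces in a manifold with a volume form.
The motivation comes from dimension two, where a hypersurface is a Lagrangian curve.
Up to Hamiltonian isotopy, the small deformations of an embedded closed curve are described by one action integral \cite{W90}.
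Singular curves appear as energy levels in bifurcations of Hamiltonian systems, and normal forms for their deformations are the starting point of semiclassical analysis near such levels \cite{CdV}.

Let $f$ be a smooth function germ at the origin of $\RR^n$, $n\geq2$, with $f(0)=0$ and with finite Milnor number $\mu$.
We prove that there are germs $g_1,\dotsc,g_\mu$ such that every smooth deformation $G(x,s)$ of $f$ has the form
\[
	G(x,s)=E(x,s)\,\Bigl(f+\sum_{a=1}^\mu\la_a(s)g_a\Bigr)\bigl(\ph_s(x)\bigr).
\]
Here $E$, $\la$ and $\ph$ are smooth, $E$ does not vanish, and each $\ph_s$ preserves the volume (see Theorem~\ref{T:versal}).
We also obtain a normal form for a family of functions together with a family of volume forms (Corollary~\ref{C:forms}), and a global version for compact hypersurfaces (Theorem~\ref{T:global}).

Colin de Verdi\`ere \cite{CdV} proved the versality theorem for holomorphic quasi-homogeneous plane curves.
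He left open the case of general isolated singularities and the $C^\infty$ case.
Garay \cite{Ga} settled the former, for holomorphic hypersurfaces in every dimension; earlier holomorphic normal forms are due to Vey, Fran\c coise and Varchenko \cite{Vey,Fr,Var}.
The smooth results known to us concern Morse singularities \cite{CV}, the unfolding of the cusp \cite{KM}, and single functions without parameters \cite{Ro,MV}.
Garay's proof uses the coherence of the Brieskorn module, which is a theorem of complex analysis.
In singularity theory one usually passes to smooth germs with Malgrange's preparation theorem.
That theorem does not apply here, since volume preserving vector fields do not form a module over the functions.
Our main step is a substitute for it (Proposition~\ref{P:prep}).

The plan of the proof has a parallel in the work of Haller and Vizman on weighted nonlinear flags \cite{HV}.
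They describe the orbits of volume densities on nested smooth submanifolds in three steps.
A top degree form whose relative cohomology class vanishes is given a primitive that vanishes along the submanifold \cite[Lemma~2.13]{HV}.
An induction on the depth of the flag follows \cite[Proposition~2.10]{HV}, and Moser's method \cite{Mo} integrates the infinitesimal solution.
We run an induction along a flag of linear sections of the singularity, and at each stage we complexify one variable.
A relative primitive is then needed on a complex disc, relative to its real axis and to the points over which the fiber is singular.
No component of the complement of this set is relatively compact, so there is no cohomological obstruction.
What has to be shown is that the primitive stays smooth when the singular points collide with one another or with the real axis (Lemma~\ref{L:primitive}).
The use of almost holomorphic extensions comes from Nirenberg's proof of the preparation theorem \cite{Ni}.
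The passage from finite generation to versality is the standard one \cite{Mar,Ga}.

The simplest examples are the plane curves $y^2\pm x^{\mu+1}=0$.
Each of their smooth deformations is symplectically equivalent to a family of energy levels of polynomial potentials.

\section{Isochore deformations}\label{S:def}

In this section we introduce the module of infinitesimal isochore deformations and state that it is finitely generated.
From this we derive the main result, see Theorem~\ref{T:versal} below.
Smooth means $C^\infty$, and all germs are taken at the origin.

\subsection{The module of infinitesimal deformations}

Let $n\geq2$, and let $\E_{x,s}$ denote the ring of smooth real germs in $x\in\RR^n$ and a parameter $s\in\RR^k$.
Differential forms, vector fields and the exterior derivative refer to $x$ only, unless we say otherwise.
We write $dx=dx_1\wedge\cdots\wedge dx_n$ and
\[
	\{G,h\}_{pq}:=\pa_pG\,\pa_qh-\pa_qG\,\pa_ph.
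\]

We fix $f\in\E_x$ with $f(0)=0$ whose \emph{Milnor number}
\[
	\mu:=\dim\E_x/(\pa_1f,\dotsc,\pa_nf)
\]
is finite and positive.
A \emph{deformation} of $f$ is a germ $G\in\E_{x,s}$ with $G(x,0)=f(x)$.
To it we associate the $\E_s$-modules
\begin{equation}\label{E:H}
	\T(G):=G\,\E_{x,s}+\sum_{p<q}\{G,\E_{x,s}\}_{pq},\qquad\H(G):=\E_{x,s}/\T(G).
\end{equation}
A germ $h$ lies in $\T(G)$ if and only if
\begin{equation}\label{E:forms}
	h\,dx=\gamma G\,dx+dG\wedge d\beta
\end{equation}
for a function $\gamma$ and an $(n-2)$-form $\beta$.
By the Poincar\'e lemma, this means $h=\gamma G+X(G)$ for a divergence free vector field $X$.
In view of \eqref{E:forms}, we may regard $\H(G)$ as a quotient of the space of $n$-forms.
Its isomorphism class is therefore unchanged by any family of coordinate changes in $x$, volume preserving or not.

For $k=0$ we obtain a vector space $\H(f)$.
By Hadamard's lemma, restriction to $s=0$ induces an isomorphism
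\begin{equation}\label{E:fiber}
	\H(G)/\mathfrak m_s\H(G)=\H(f),
\end{equation}
where $\mathfrak m_s\subseteq\E_s$ is the maximal ideal.

\begin{proposition}\label{P:prep}
	Every deformation $G$ of $f$ has the following properties:
	\begin{enumerate}[(a)]
		\item The $\E_s$-module $\H(G)$ is generated by $\mu$ elements. In particular, $\dim\H(f)\leq\mu$.
		\item Germs $g_1,\dotsc,g_\ell\in\E_{x,s}$ generate $\H(G)$ if and only if their restrictions to $s=0$ span $\H(f)$.
	\end{enumerate}
\end{proposition}

The proof occupies Section~\ref{S:prep}.
We first draw the consequences.

\subsection{Versal deformations}

A deformation $G(x,s)$ is \emph{induced} from a deformation $F(x,\la)$ if
\[
	G(x,s)=E(x,s)\,F\bigl(\ph_s(x),\la(s)\bigr)
\]
with smooth germs $E$, $\ph$, $\la$ satisfying $E(x,0)=1$, $\ph_0=\id$, $\ph_s^*dx=dx$ and $\la(0)=0$.
This relation is transitive.
We call $F$ \emph{isochore versal} if every deformation of $f$ is induced from it.

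\begin{theorem}\label{T:versal}
	A deformation $F(x,\la)$ of $f$ is isochore versal if and only if the germs $\pa_{\la_a}F(\cdot,0)$ span $\H(f)$.
	In particular, $f$ has an isochore versal deformation of the form $f+\sum_{a=1}^\mu\la_ag_a$.
\end{theorem}

\begin{proof}
	Suppose $F$ is versal and let $g\in\E_x$.
	We induce $f+sg$ from $F$ and differentiate at $s=0$.
	This expresses $g$, modulo $\T(f)$, as a linear combination of the germs $\pa_{\la_a}F(\cdot,0)$.

	Conversely, suppose these germs span $\H(f)$.
	Given a deformation $G(x,s)$ with $s\in\RR^k$, put
	\[
		K(x,\la,s):=F(x,\la)+G(x,s)-f(x).
	\]
	Then $G=K|_{\la=0}$ and $F=K|_{s=0}$.
	By induction on $k$, it suffices to show that $K$ is induced from $K|_{s_k=0}$.
	According to Proposition~\ref{P:prep}(b), the germs $\pa_{\la_a}K$ generate $\H(K)$, so
	\[
		\pa_{s_k}K=\sum_ac_a(\la,s)\,\pa_{\la_a}K+X(K)+\gamma K
	\]
	with $X$ divergence free.
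	The vector field $\xi:=\pa_{s_k}-\sum_ac_a\pa_{\la_a}-X$ on the space of all variables satisfies $\xi(K)=\gamma K$.
	Its flow thus multiplies $K$ by a positive function.
	The flow covers a flow on the parameter space, and it preserves $dx$ along the fibers.
	Following it for time $-s_k$ takes $(x,\la,s)$ to the hyperplane $s_k=0$ and provides the required $E$, $\ph$ and change of parameters.

	The last assertion follows from Proposition~\ref{P:prep}(a).
\end{proof}

One may also keep the function fixed and normalize the volume form.

\begin{corollary}\label{C:forms}
	Suppose $g_1,\dotsc,g_\mu\in\E_x$ span $\H(f)$.
	Let $F(x,\la)$ be a deformation of $f$, and let $\om_\la$ be a smooth family of volume forms.
	Then there exist a smooth family of diffeomorphism germs $\ph_\la$ and smooth germs $c_a$ such that
	\[
		F\bigl(\ph_\la(x),\la\bigr)=F(x,\la)\qquad\text{and}\qquad\ph_\la^*\om_\la=\sum_{a=1}^\mu c_a(F,\la)\,g_a\,dx.
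	\]
\end{corollary}

\begin{proof}
	We apply Proposition~\ref{P:prep}(b) to the deformation $F-t$, with parameters $(\la,t)$, and substitute $t=F$.
	The substitution commutes with the operators $\{F,\cdot\}_{pq}$.
	Hence $\om=\om'+dF\wedge d\beta$, where $\om'=\sum_ac_a(F,\la)g_a\,dx$.
	As $dF$ vanishes at the origin, $\om^\tau:=\om'+\tau\,dF\wedge d\beta$ is a volume form for all $\tau\in[0,1]$.
	Define $X^\tau$ by $i_{X^\tau}\om^\tau=dF\wedge\beta$.
	Then $X^\tau(F)=0$ and $L_{X^\tau}\om^\tau=-\pa_\tau\om^\tau$.
	Since $X^\tau$ vanishes at $(x,\la)=(0,0)$, its flow exists up to time one near this point.
	The time one map is the desired $\ph$.
\end{proof}

\begin{remark}
	Taylor expansion maps $\H(f)$ onto the analogous quotient of $\RR[[x]]$.
	This quotient has dimension $\mu$, by the comparison between the Brieskorn module and its formal completion \cite{Br,Mal}.
	Thus $\dim\H(f)=\mu$.
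	The number of parameters in Theorem~\ref{T:versal} is therefore optimal, and versality depends only on Taylor series.
\end{remark}

\begin{example}[Quasi-homogeneous singularities]
	If $f$ lies in its Jacobian ideal, then this ideal contains $\T(f)$, and the two coincide by Proposition~\ref{P:prep}(a).
	Any basis of the local algebra then yields an isochore versal deformation.
	For instance, every smooth deformation of $y^2\pm x^{\mu+1}$ is induced, by area preserving maps, from
	\[
		y^2\pm x^{\mu+1}+\la_0+\la_1x+\cdots+\la_{\mu-1}x^{\mu-1}.
	\]
	For a Morse singularity, Corollary~\ref{C:forms} gives the normal form $c(F,\la)\,dx$ of the isochore Morse lemma \cite{CV}.
\end{example}

\begin{example}[Integrable systems]
	Consider a corank one singular point of a smooth integrable Hamiltonian system.
	In suitable Darboux coordinates, all integrals but one are coordinate functions $\la_i$.
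	The remaining one is a function $F(x,y,\la)$ on the reduced planes.
	If its critical point has finite Milnor number $\mu$, then Corollary~\ref{C:forms} describes the reduced symplectic forms by $\mu$ smooth functions of the integrals.
	For parabolic points, compare \cite{KM}.
\end{example}

\section{Finite generation}\label{S:prep}

The aim of this section is to prove Proposition~\ref{P:prep}.
We remove the non-analytic dependence on $x_1,\dotsc,x_n$ one variable at a time.
Each step comes down to an ordinary differential equation with parameters.
From now on smooth germs may take complex values, and holomorphic germs are regarded as smooth ones by restriction to real arguments.

\subsection{Holomorphic families}\label{SS:hol}

We start with the holomorphic theory, in the form needed for the induction.
Let $F(x,\la)$ be a holomorphic germ with $x\in\CC^j$, $j\geq1$.
Suppose $F(\cdot,0)$ vanishes at the origin and has an isolated critical point there.
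Put $G:=F-t$, with parameters $(\la,t)$.
Let $\O$ be the ring of holomorphic germs in all variables, and define $\T^\O(G)\subseteq\O$ as in \eqref{E:H}.
We write $V$ for a Milnor fiber, that is, the zero set of $G$ in a small ball for a much smaller value of the parameters.

The following facts go back to Brieskorn \cite{Br} and Sebastiani.
With parameters they are due to Greuel \cite{Gr}, see also \cite[Chapter~8]{Lo}.
\begin{enumerate}[(H1)]
	\item The quotient $\O/\T^\O(G)$ is a free module of finite rank $r$ over the holomorphic germs in the parameters.
	For $j\geq2$, the rank is the Milnor number of $F(\cdot,0)$.
	\item If $e_1,\dotsc,e_r\in\O$ represent a basis, then the Gelfand--Leray forms $e_a\,dx/dG$ represent a basis of $H^{j-1}(V;\CC)$ for every nonsingular $V$.
	Thus the period matrix
	\begin{equation}\label{E:periods}
		\Phi_{\Gamma a}:=\int_\Gamma e_a\,\frac{dx}{dG},
	\end{equation}
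	where $\Gamma$ runs through a locally constant basis of $H_{j-1}(V;\CC)$, is invertible.
	It is a multivalued holomorphic function of the parameters outside the discriminant.
	\item The Gauss--Manin connection, whose connection form in this frame is $\Phi^{-1}d\Phi$, is meromorphic with regular singularities.
	Here $d$ refers to the parameters.
\end{enumerate}
For $j=1$ these facts are elementary.
Indeed, $V$ is the set of roots of $G$, the Weierstrass division theorem gives the basis $1,x,\dotsc,x^{r-1}$, and $\Phi$ has the entries $e_a/\pa_xG$, evaluated at the roots.

\subsection{Induction along a flag}\label{SS:ind}

The differential equations we shall meet are of the following kind.

\begin{definition}\label{D:moderate}
	Let $U$ be a polydisc around the origin in $\CC\times\CC^k$, with coordinates $(z,b)$.
	Let $P(z,b)$ be a Weierstrass polynomial in $z$ of degree $m\geq1$.
	Let $\Phi$ be a multivalued holomorphic map $U\setminus P^{-1}(0)\to\GL(r,\CC)$ whose branches differ by constant left factors.
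	For a path $\sigma$ in $U\setminus P^{-1}(0)$ put
	\[
		\Pi_\sigma:=\Phi(\sigma(1))^{-1}\Phi(\sigma(0)),
	\]
	where $\Phi$ is continued along $\sigma$.
	We call $(P,\Phi)$ a \emph{moderate system} if
	\begin{enumerate}[(i)]
		\item the matrix $A:=\Phi^{-1}\pa_z(P\Phi)$ extends holomorphically to $U$, and
		\item there are $C,N$ such that $\|\Pi_\sigma\|\leq C(\min_\sigma|P|)^{-N}$ for every line segment $\sigma$ in $U\setminus P^{-1}(0)$.
	\end{enumerate}
\end{definition}

To a moderate system we associate the operator $L:=P\pa_z+A$.
It satisfies
\begin{equation}\label{E:L}
	\Phi\,Lu=\pa_z(P\Phi u).
\end{equation}
The induction rests on the next lemma, which will be proved in Section~\ref{SS:prim}.

\begin{lemma}\label{L:ode}
	Let $(P,\Phi)$ be a moderate system.
	Every smooth germ $v\colon(\RR\times\RR^k,0)\to\CC^r$ can be written as a finite sum
	\[
		v=Lu+\sum_ic_i(b)z^i
	\]
	with smooth $\CC^r$-valued germs $u(z,b)$ and $c_i(b)$.
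\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:prep}]
	Part (b) follows from (a), \eqref{E:fiber} and Nakayama's lemma.
	We prove (a).

	\emph{Reduction to polynomials.}
	By finite determinacy and the usual versality theorem for functions \cite{AGV,Mar}, a family of coordinate changes in $x$ transforms the given deformation into $F(x,\la(s))-t(s)$.
	Here $F(x,\la)$ is a real polynomial, $\la(0)=0$ and $t(0)=0$.
	Moreover, $F(\cdot,0)$ has an isolated complex critical point at the origin, with Milnor number $\mu$.
	It suffices to treat $F(x,\la)-t$, with independent parameters $(\la,t,s)$, since we may substitute $\la(s)$ and $t(s)$ afterwards.
	Absorbing $s$ into $\la$, we thus assume $G=F-t$ and $f=F(\cdot,0)$.

	\emph{The flag.}
	A hyperplane section of an isolated hypersurface singularity has an isolated singularity, unless the hyperplane belongs to a proper algebraic subset of the dual projective space \cite{Te}.
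	Such a subset cannot contain all real hyperplanes.
	After a real linear change of coordinates, we may therefore assume that the restriction $f_j$ of $f$ to each member of the flag
	\[
		\CC^1\subseteq\CC^2\subseteq\cdots\subseteq\CC^n
	\]
	has an isolated critical point.
	Let $\E$ and $\O$ denote the smooth and the holomorphic germs in all variables.
	Put $s_j:=(x_{j+1},\dotsc,x_n,\la,t)$ and
	\[
		\T_j:=G\,\E+\sum_{p<q\leq j}\{G,\E\}_{pq}.
	\]
	This is a module over the smooth germs in $s_j$.
	Define $\T_j^\O\subseteq\T_j$ in the same way, with $\O$ in place of $\E$.
	Section~\ref{SS:hol} applies to $G$, viewed as a function of $x'=(x_1,\dotsc,x_j)$ with parameters $s_j$.
	We claim:
	\begin{enumerate}
		\item[$(*)_j$] Modulo $\T_j$, every $h\in\E$ is a finite sum of terms $c(s_j)e$, with $c$ smooth and $e$ holomorphic.
	\end{enumerate}
	By (H1), the germs $e$ can then be taken from any basis of $\O/\T_j^\O$.
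	For $j=n$ such a basis has $\mu$ elements.
	They can be chosen real, because real germs span $\O$ over $\CC$.
	Taking real parts, we see that $(*)_n$ implies (a).

	As $f_1$ has finite order, $(*)_1$ is Malgrange's division theorem \cite[Chapter~IV]{GG}.
	Suppose $(*)_j$ holds for some $j<n$.
	Write $z:=x_{j+1}$ and $b:=s_{j+1}$, so that $s_j=(z,b)$, and let $e_1,\dotsc,e_r$ represent a basis of $\O/\T_j^\O$.

	\emph{The polynomial $P$.}
	The germs $f_{j+1},\pa_1f_{j+1},\dotsc,\pa_jf_{j+1}$ have an isolated common zero in $\CC^{j+1}$.
	Otherwise they would vanish on an irreducible curve, and on this curve $\pa_zf_{j+1}\,dz=df_{j+1}=0$.
	Then $z$ or $\pa_zf_{j+1}$ vanishes on the curve, which therefore consists of critical points of $f_j$ or of $f_{j+1}$.
	Both are impossible.
	Consequently, $\O/(G,\pa_1G,\dotsc,\pa_jG)$ is a finite module over the holomorphic germs in $b$, and $z$ is integral over them.
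	Hence there is a Weierstrass polynomial $P(z,b)$ with
	\begin{equation}\label{E:P}
		P=\sum_{p=1}^jY_p\,\pa_pG+QG,\qquad Y_p,Q\in\O.
	\end{equation}
	Its degree is positive, since the right hand side vanishes at the origin.
	By \eqref{E:P}, the Milnor fibers over $P\neq0$ are nonsingular.

	\emph{The operator $L$.}
	Using (H1), define holomorphic germs $A_{ca}(z,b)$ by
	\begin{equation}\label{E:A}
		\sum_{p=1}^j\{G,e_aY_p\}_{p,j+1}\equiv\sum_cA_{ca}e_c\mod\T_j^\O,
	\end{equation}
	and put $L:=P\pa_z+A$.
	For smooth germs $u_a(z,b)$, the Leibniz rule, \eqref{E:P} and \eqref{E:A} give
	\[
		\sum_{a,p}\{G,u_ae_aY_p\}_{p,j+1}\equiv\sum_aP\,(\pa_zu_a)\,e_a+\sum_{a,c}A_{ca}u_ae_c\mod\T_j.
	\]
	Therefore,
	\begin{equation}\label{E:image}
		\sum_a(Lu)_a\,e_a\in\T_{j+1}.
	\end{equation}

	We next show that $L$ belongs to the moderate system $(P,\Phi)$, where $\Phi$ is the period matrix \eqref{E:periods} in the variables $x'$.
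	Let $d'$ be the exterior derivative in $x'$.
	Let $\eta_a$ be the contraction of $dx'$ with the vector field $\sum_pe_aY_p\pa_p$.
	By \eqref{E:P}, we have $d'G\wedge\eta_a=Pe_a\,dx'$ at the points of $G=0$, whence $\int_\Gamma\eta_a=P\Phi_{\Gamma a}$.
	To differentiate this integral we move $\Gamma$ along $\pa_z+\Xi$, where $\Xi$ is a vector field in $x'$ with $\Xi(G)=-\pa_zG$.
	On the fiber, $i_\Xi d'\eta_a=-\pa_zG\;d'\eta_a/d'G$.
	Thus,
	\begin{align*}
		\pa_z(P\Phi_{\Gamma a})
		&=\int_\Gamma\frac{d'G\wedge\pa_z\eta_a-\pa_zG\;d'\eta_a}{d'G}\\
		&=\int_\Gamma\sum_p\{G,e_aY_p\}_{p,j+1}\,\frac{dx'}{d'G}
		=\sum_c\Phi_{\Gamma c}A_{ca}.
	\end{align*}
	The last step uses \eqref{E:A} and the fact that elements of $\T_j^\O$ give exact forms on the fiber.
	This is condition (i) of Definition~\ref{D:moderate}.
	After shrinking $U$, condition (ii) follows from (H3) and Lemma~\ref{L:growth} in the Appendix.

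	\emph{The inductive step.}
	Let $h\in\E$.
	By $(*)_j$, we have $h\equiv\sum_av_a(z,b)e_a$ modulo $\T_j\subseteq\T_{j+1}$, with $v$ smooth.
	Lemma~\ref{L:ode} and \eqref{E:image} yield
	\[
		h\equiv\sum_{i,a}c_{ia}(b)\,z^ie_a\mod\T_{j+1}.
	\]
	As the germs $z^ie_a$ are holomorphic, this is $(*)_{j+1}$.
\end{proof}

\subsection{Relative primitives}\label{SS:prim}

We fix a moderate system $(P,\Phi)$.
In this subsection $z$ is complex, $\pa_z$ and $\bar\pa=\pa_{\bar z}$ are the Wirtinger derivatives, and
\[
	\rho(z,b):=\min\bigl\{|\Im z|,|P(z,b)|\bigr\}.
\]
The following statement plays the role of \cite[Lemma~2.13]{HV}.
By \eqref{E:L}, it says that the two-form $\Phi\nu\,dz\wedge d\bar z$ has a primitive which vanishes on the real axis and depends smoothly on $b$.

\begin{lemma}\label{L:primitive}
	Let $\nu\colon(\CC\times\RR^k,0)\to\CC^r$ be a smooth germ.
	Suppose that, on some neighborhood of the origin, every derivative of $\nu$ is $O(\rho^q)$ for all $q$.
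	Then there are smooth germs $\psi$ and $\chi$ which vanish for real $z$ and satisfy
	\[
		\nu=L\psi+\bar\pa\chi.
	\]
\end{lemma}

\begin{proof}
	Choose $0<R\leq1$ so small that $K:=\{|z|\leq5R,\ |b|\leq2R\}$ lies in $U$, and that the roots of $P(\cdot,b)$ have modulus at most one for $|b|\leq R$.
	Let $\Lambda\geq1$ be a Lipschitz constant for $\rho$ on $K$.
	After multiplication by a cutoff function, $\nu$ is supported in $\{|z|\leq R,\ |b|\leq R\}$ and satisfies the assumed estimates everywhere.
	We will solve the equation on $|z|<R$, by cutting $\nu$ into small pieces and moving each of them out of this disc.

	\emph{Paths.}
	Let $0<\ep\leq1$, and let $(\zeta,b_0)\in\supp\nu$ satisfy $\rho(\zeta,b_0)\geq\ep$.
	Each linear factor of $P(\zeta,b_0)$ has modulus at most $2$.
	Hence every root of $P(\cdot,b_0)$ has distance at least $2^{1-m}\ep$ from $\zeta$.
	Put $\delta:=2^{-m}R\ep$.
	Among the $m+1$ points $\zeta+l\delta/m$, $l=0,\dotsc,m$, there is one whose real part differs from the real part of every root by at least $\delta/2m$.
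	We go from $\zeta$ horizontally to this point, and then vertically, away from the real axis, for a distance $2R$.
	Write this path as $\zeta+\sigma(\tau)$, with $\tau\in[0,1]$ and $\sigma(0)=0$.
	It stays at distance at least $\delta/2m$ from the roots, and at least $\ep$ from the real axis.
	Thus
	\[
		\rho\bigl(\zeta+\sigma(\tau),b_0\bigr)\geq c\,\ep^m,\qquad\text{where}\quad c:=(2^{-m}R/2m)^m.
	\]
	Put $\eta:=c\,\ep^m/4\Lambda$.
	The $2\eta$-neighborhood of the path in $\CC\times\CC^k$ is contained in $K$, and on it $\rho\geq c\,\ep^m/2$.

	\emph{Moving one piece.}
	For $(z,b)$ in the complex ball of radius $2\eta$ around $(\zeta,b_0)$, let $\Pi_\tau(z,b)$ be the matrix associated in Definition~\ref{D:moderate} to the path $(z+\sigma,b)$, restricted to $[0,\tau]$.
	It is holomorphic in $(z,b)$.
	The path consists of at most two segments, so $\Pi_\tau$ is $O(\ep^{-2mN})$ by condition (ii).
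	By the Cauchy estimates, each derivative of $\Pi_\tau$ is bounded by a power of $1/\ep$ on the ball of radius $\eta$.
	The same holds for $1/P$ on the $\eta$-neighborhood of the path.

	Suppose $\kappa$ is smooth and supported in the ball of radius $\eta$ around $(\zeta,b_0)$ in $\CC\times\RR^k$.
	Define
	\[
		\kappa_\tau(z,b):=(\Pi_\tau\kappa)\bigl(z-\sigma(\tau),b\bigr).
	\]
	With $\Phi$ continued along the path, this means $(\Phi\kappa_\tau)(z,b)=(\Phi\kappa)(z-\sigma(\tau),b)$.
	Differentiating in $\tau$ and using \eqref{E:L}, we find
	\[
		\pa_\tau\kappa_\tau=-\dot\sigma\,L(\kappa_\tau/P)-\dot{\bar\sigma}\,\bar\pa\kappa_\tau.
	\]
	Now $\kappa_0=\kappa$, while $\kappa_1$ is supported in $|\Im z|\geq2R-\eta\geq R$.
	Hence, on $|z|<R$,
	\[
		\kappa=L\psi_\kappa+\bar\pa\chi_\kappa,\qquad
		\psi_\kappa:=\int_0^1\dot\sigma\,\frac{\kappa_\tau}P\,d\tau,\qquad
		\chi_\kappa:=\int_0^1\dot{\bar\sigma}\,\kappa_\tau\,d\tau.
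	\]
	Both functions vanish near the real axis.
	The path has length at most $3R$.
	Thus, for each $l$ there are constants $C_l,N_l$, independent of $\ep,\zeta,b_0,\kappa$, with
	\begin{equation}\label{E:est}
		\|\psi_\kappa\|_{C^l}+\|\chi_\kappa\|_{C^l}\leq C_l\,\ep^{-N_l}\|\kappa\|_{C^l}.
	\end{equation}

	\emph{Summation.}
	For $i\geq1$ put $\ep_i:=2^{-i}$, and let $\eta_i$ be the corresponding radius.
	Cover the set $\supp\nu\cap\{\ep_i\leq\rho\leq2\ep_i\}$ by $O(\eta_i^{-k-2})$ balls of radius $\eta_i/2$ with centers in this set.
	We say that these balls have level $i$.
	For each ball $B$ take a bump function $\theta_B\geq0$ which equals one on $B$, is supported in the concentric ball of twice the radius, and has $C^l$ norm $O(\eta_i^{-l})$.

	On $\supp\theta_B$ we have $\ep_i/2\leq\rho\leq4\ep_i$.
	So this support meets the supports of boundedly many levels only.
	Consequently, each derivative of $\Theta:=\sum_B\theta_B$ is bounded on $\supp\theta_B$ by a power of $1/\ep_i$.
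	Moreover, $\Theta\geq1$ on $\supp\nu\cap\{\rho>0\}$.
	The functions $\kappa_B:=\theta_B\nu/\Theta$ are therefore smooth and add up to $\nu$.
	By the assumption on $\nu$, we have $\|\kappa_B\|_{C^l}=O(\ep_i^q)$ for all $l$ and $q$.
	The number of balls of level $i$ is bounded by a power of $1/\ep_i$.
	Hence \eqref{E:est} shows that $\psi:=\sum_B\psi_{\kappa_B}$ and $\chi:=\sum_B\chi_{\kappa_B}$ converge in every $C^l$ norm.
	They have the desired properties.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:ode}]
	We first reduce to a germ that is holomorphic in $z$.
	Nirenberg's extension lemma \cite{Ni}, see also \cite[Chapter~IV, \S2]{GG}, provides a smooth germ $W(z,b,a)$ on $\CC\times\RR^k\times\CC^m$ with two properties.
	It equals $v(z,b)$ for real $z$, and $\bar\pa W$ vanishes to infinite order on the two submanifolds
	\[
		\Im z=0\qquad\text{and}\qquad z^m+a_{m-1}z^{m-1}+\cdots+a_0=0.
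	\]
	Let $\tilde v(z,b)$ be obtained from $W$ by substituting the coefficients of $P(\cdot,b)$ for $a$.
	Both defining functions above are submersions.
	By Taylor's formula, $\nu:=\bar\pa\tilde v$ thus satisfies the assumption of Lemma~\ref{L:primitive}.

	Write $\bar\pa\tilde v=L\psi+\bar\pa\chi$ as in that lemma, and represent $\psi$ by a compactly supported function.
	Its convolution $u_0$ with $1/\pi z$ is smooth in $(z,b)$ and satisfies $\bar\pa u_0=\psi$.
	Since $L$ commutes with $\bar\pa$, the smooth germ
	\[
		w:=\tilde v-Lu_0-\chi
	\]
	is holomorphic in $z$.
	On the real axis we have $\chi=0$ and $\bar\pa u_0=0$, so there $\pa_zu_0$ is the derivative along the axis.
	Restricting to real $z$, we obtain $v=Lu_0+w$.

	It remains to decompose $w$.
	Fix a small closed disc $D$ around the origin such that $w$, $P$ and $A$ are defined near $D\times\{0\}$.
	Let $H_0$ be the Hardy space of $\CC^r$-valued holomorphic functions on the interior of $D$ with square integrable boundary values.
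	Let $H_1$ be the Hilbert space of those functions whose derivative lies in $H_0$.
	The operator $L$ defines bounded maps $L_b\colon H_1\to H_0$ depending smoothly on $b$, and $b\mapsto w(\cdot,b)$ is smooth into $H_0$.

	The operator $L_0=z^m\pa_z+A(\cdot,0)$ is Fredholm.
	Indeed, $\pa_z\colon H_1\to H_0$ and multiplication by $z^m$ are Fredholm, and the inclusion $H_1\subseteq H_0$ is compact.
	As polynomials are dense in $H_0$, there is a finite dimensional space $\mathcal P$ of polynomials such that
	\[
		M_b\colon H_1\oplus\mathcal P\to H_0,\qquad M_b(u,c):=L_bu+c,
	\]
	is onto for $b=0$.
	Let $S$ be a bounded right inverse of $M_0$.
	For small $b$ the operator $M_bS$ is invertible, and $(u_1,c):=S(M_bS)^{-1}w(\cdot,b)$ depends smoothly on $b$.
	Then $u_1(z,b)$ is a smooth germ, and $v=L(u_0+u_1)+c$.
\end{proof}

Proposition~\ref{P:prep}, and with it Theorem~\ref{T:versal}, is now proved.

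\section{Compact singular hypersurfaces}

We finally pass from germs to compact hypersurfaces.
Let $M$ be a manifold of dimension $n\geq2$ with a volume form $\om$.
Suppose $f\in C^\infty(M)$ has a compact zero set $Z$, and that each critical point $p\in Z$ of $f$ has a finite Milnor number $\mu_p$.
These points are isolated, hence finite in number.
Near each of them $f$ is a polynomial in suitable coordinates.
Their complement $Z'\subseteq Z$ thus has a finite number $b_0(Z')$ of connected components.

For a deformation $G\in C^\infty(M\times\RR^k)$ of $f$, let $\H_Z(G)$ denote the $\E_s$-module of real germs along $Z\times\{0\}$, modulo the germs $h$ with $h\om=\gamma G\om+dG\wedge d\beta$.

\begin{theorem}\label{T:global}
	With these assumptions we have:
	\begin{enumerate}[(a)]
		\item $\dim\H_Z(f)\leq b_0(Z')+\sum_p\mu_p$.
		\item Suppose $g_1,\dotsc,g_\ell\in C^\infty(M)$ span $\H_Z(f)$.
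		Then every deformation $G$ of $f$ satisfies
		\[
			G(x,s)=E(x,s)\,\Bigl(f+\sum_a\la_a(s)g_a\Bigr)\bigl(\ph_s(x)\bigr)
		\]
		near $Z\times\{0\}$.
		Here $E$ and $\la$ are smooth with $E(x,0)=1$ and $\la(0)=0$, and $\ph_s$ is a smooth family of compactly supported volume preserving diffeomorphisms of $M$ with $\ph_0=\id$.
		For $n=2$, the $\ph_s$ are Hamiltonian.
	\end{enumerate}
\end{theorem}

\begin{proof}
	We show that $\H_Z(G)$ is generated by $b_0(Z')+\sum_p\mu_p$ elements, for every deformation $G$.
	At each singular point $p$, Proposition~\ref{P:prep}(a) provides $\mu_p$ local generators.
	Extend them to functions which vanish near the other singular points.
	Given a germ $h$, we decompose it near each $p$ and cut off the resulting $\beta$ and $\gamma$.
	Thus, modulo the chosen generators, $h$ is equivalent to a germ which vanishes near the singular points.
	By a partition of unity, this germ is a finite sum of germs supported in small boxes around points of $Z'$.

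	In such a box we have coordinates $(G,y)$, depending on $s$, with $y$ in an open cube of $\RR^{n-1}$.
	If $h$ is supported in the box, then $h\om\equiv dG\wedge\alpha_s$ modulo $G$, where $\alpha_s$ is a compactly supported top degree form in $y$.
	If $\int\alpha_s=0$ for all $s$, then $\alpha_s$ has a compactly supported primitive which is smooth in $s$, and $h$ is zero in $\H_Z(G)$.
	Hence all germs supported in the box are $\E_s$-multiples, in $\H_Z(G)$, of any one of them with $\int\alpha_0\neq0$.
	Along chains of overlapping boxes, we conclude that one generator suffices for each component of $Z'$.

	For $k=0$ this is (a).
	By Hadamard's and Nakayama's lemmas, the analogue of Proposition~\ref{P:prep}(b) holds as well.
	The proof of Theorem~\ref{T:versal} now gives (b), with the vector field $X$ defined by $i_X\om=d\beta$ for a compactly supported representative of $\beta$.
	For $n=2$ this vector field is Hamiltonian.
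\end{proof}

\begin{example}[Singular isodrasts]
	Let $M$ be a symplectic surface.
	If $Z$ is nonsingular, then the bound in Theorem~\ref{T:global}(a) is $\dim H^1(Z;\RR)$.
	This is the codimension of Weinstein's isodrastic foliation, see \cite{W90} and \cite[Section~3.1]{HV}.
	A figure eight has one node and two regular arcs, so its deformations reduce to a family with three parameters.
	A closed curve with one cusp has one regular arc and $\mu_p=2$, so three parameters suffice again.
\end{example}

\appendix

\section{Growth of parallel transport}

We use the notation $\Pi_\sigma$ of Definition~\ref{D:moderate}.
The next lemma is a form of the moderate growth of horizontal sections of a regular connection \cite{De}.

\begin{lemma}\label{L:growth}
	Let $P$ be a nonzero holomorphic function on a polydisc $U$.
	Let $\Phi$ be a multivalued holomorphic map $U\setminus P^{-1}(0)\to\GL(r,\CC)$ such that $\Phi^{-1}d\Phi$ is a meromorphic connection form on $U$ with regular singularities.
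	Then, for every compact polydisc $K\subseteq U$, there are $C,N$ such that
	\[
		\|\Pi_\sigma\|\leq C\bigl(\min\nolimits_\sigma|P|\bigr)^{-N}
	\]
	for all line segments $\sigma$ in $K\setminus P^{-1}(0)$.
\end{lemma}

\begin{proof}
	By Hironaka's theorem, after shrinking $U$ around $K$, there is a proper holomorphic map $\varpi\colon\tilde U\to U$ from a complex manifold which is biholomorphic over $P\neq0$, and such that $P\circ\varpi$ is locally a monomial times a unit.
	The pulled back connection has regular singularities.
	By \cite[II.4 and II.5]{De}, in such local coordinates $\zeta$ we have
	\[
		\Phi\circ\varpi=\Bigl(\prod_i\zeta_i^{R_i}\Bigr)\Psi.
	\]
	Here the product runs over the coordinates dividing $P\circ\varpi$, the $R_i$ are commuting constant matrices, and $\Psi^{\pm1}$ are meromorphic with poles only on $P\circ\varpi=0$.

	Cover $\varpi^{-1}(K)$ by finitely many compact coordinate polydiscs of this kind.
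	Remove the divisor, and cut each polydisc into the sectors on which every $\zeta_i$ in the product lies in a fixed closed quadrant.
	These sectors are simply connected.
	On each of them, a branch of $\Phi$ and its inverse are $O(|P|^{-N'})$ for some $N'$.

	The images of the sectors are finitely many subanalytic sets, closed in $U\setminus P^{-1}(0)$, and they cover $K\setminus P^{-1}(0)$.
	The segments in $K$ form a compact subanalytic family.
	Hence the number of connected components in which a segment meets one of these sets is uniformly bounded \cite[Theorem~3.14]{BM}.
	Thus $\sigma$ splits into a bounded number of segments, each contained in the image of one sector.
	Along each of them the matrix $\Pi$ is $O((\min_\sigma|P|)^{-2N'})$.
	Multiplying these estimates, and using that $|P|$ is bounded on $K$, gives the claim.
\end{proof}

\end{document}
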